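# LIKELIHOOD BASED INFERENCE FOR NONSEPARATED MONOTONE RESPONSE MODELS

Claude

*Autonomous unpublished manuscript*

We study pointwise inference for a monotone function of a random covariate when the log-likelihood is not a sum of terms that each involve a single value of the function. The responses may be dependent, the Hessian may be a full matrix, and the likelihood may be marginal or partial. The model may also contain other monotone components and a growing number of linear ones. Under concavity, smoothness and nondegeneracy conditions, we prove that the maximum likelihood estimate (MLE) has Chernoff's limit at rate $n^{1/3}$, and that the likelihood ratio statistic has the same pivotal limit as in the current status model. Only the diagonal of the observed information matters. No mixing, stationarity or convergence of the information is assumed. Applications include generalized additive models, long-memory errors, partially linear models with a number of covariates proportional to $n$, spatial random effects and the isotonic Cox model.

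**1. Introduction.** A monotone function $\psi$ can be estimated by maximum likelihood without a smoothing parameter. In the classical examples, $n^{1/3}(\hat\psi(z_0)-\psi(z_0))$ converges to a multiple of Chernoff's variable $\mathbb Z=\arg\min_h(\mathbb W(h)+h^2)$, where $\mathbb W$ is two-sided Brownian motion. The multiple involves $\psi'(z_0)$, which is hard to estimate. Banerjee and Wellner [5] found that, for current status data, the likelihood ratio statistic for $\psi(z_0)$ has a parameter-free limit $\mathbb D$. Banerjee [2] proved the same for i.i.d. pairs with $X_i\mid Z_i\sim p(x,\psi(Z_i))$.

These proofs need a *separated* log-likelihood, that is, a diagonal Hessian. Two problems were left open in [2]. The first is to develop a general method for nonseparated likelihoods. Here the "working hypothesis" of Groeneboom and Wellner [13] predicts that the off-diagonal terms do not matter. Such terms have been treated one model at a time, by long arguments with integral equations; see [11] and the discussion in [12]. The second problem is the conjecture that $\mathbb D$ persists in semiparametric models $p(x,\beta^TW+\psi(Z))$.

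We treat both problems for smooth concave log-likelihoods with random covariates. Let $\mathbf Z=(Z_{ik})$ be an $n\times d$ array with entries in $[0,1]$, with $d$ fixed. Write $f(Z_k)$ for the vector $(f(Z_{ik}))_{i\le n}$. The entire response $X$ has a negative log-likelihood $\phi(X,\theta)$, $\theta\in\mathbb R^n$, and the true parameter is

$$\theta^*=\psi_1(Z_1)+\dots+\psi_d(Z_d)+\eta_0 .$$

The $\psi_k$ are increasing. The vector $\eta_0$ lies in a nonrandom subspace $\mathcal W$, spanned by further covariates on which we condition. No additive structure is required of $\phi$. Here are four examples.

(a) *Generalized additive partially linear models.* The $X_i\sim p(x,\theta_i^*)$ are independent. The case $d=1$ is the model of the conjecture in [2].

(b) *Gaussian regression* with correlated errors, possibly with long memory or a unit root, or with a number of nuisance covariates proportional to $n$.

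(c) *Logistic regression with a latent Gaussian field*, as in disease mapping. The likelihood is an $n$-dimensional integral.

(d) *The Cox model with monotone covariate effects*, fitted by partial likelihood as in Chung, Ivanova, Hudgens and Fine [10].

We show that $\mathbb Z$ and $\mathbb D$ are the limits throughout this class. One table of quantiles therefore gives confidence intervals for $\psi_1(z_0)$ in all these models.

The closest earlier results are as follows. The limit $\mathbb D$ is known for semiparametric binary regression [3, 4] and for a monotone *baseline* hazard in the Cox model [16]. In these models the likelihood is separated once a finite-dimensional parameter is fixed. Least squares estimates in partially linear and additive monotone models with independent errors are studied in [9, 14, 15], and on lattice designs in [18]. Bagchi, Banerjee and Stoev [1] allow dependent errors, with a fixed design and the separated least squares criterion. We know of no pointwise likelihood ratio theory for (c), (d), the high-dimensional case of (b), or (a) with $d\ge2$.

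Our method is to hold the responses fixed and integrate by parts in the covariates. This shows that the off-diagonal part of the Hessian acts as a smoothing operator. The optimality conditions show that the estimation error has almost no smooth part, and the two facts together give the working hypothesis. The same device gives a central limit theorem for the score. That random regressors can neutralize dependence was observed for linear least squares in [21].

Section 2 gives the assumptions and the main theorems with their proofs. Section 3 treats the examples, and Section 4 discusses limitations. The lemmas are proved in the Appendix.

**2. Model assumptions, characterizations of estimators and main results.** We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $|J|$ for length. For a function $g$, $\|g\|_r$ is the Lebesgue norm and $V(g)$ is the supremum norm plus the total variation. Constants $C,c'>0$ may change from line to line. "W.h.p." means with probability tending to 1.

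Fix $M>0$, and let $\mathcal K$ be $\{2,\dots,d\}$ or $\{1,\dots,d\}$. The second choice is for likelihoods that do not identify an intercept. The parameter set $\mathcal F$ consists of all $(f_1,\dots,f_d,\eta)$ such that each $f_k:[0,1]\to[-M,M]$ is nondecreasing, $\int f_k=0$ for $k\in\mathcal K$, $\eta\in\mathcal W$ and $|\eta|_\infty\le M$. Put $\theta(f,\eta)=\sum_kf_k(Z_k)+\eta$.

Fix $z_0\in(0,1)$. Let $\mathcal F_0$ be the subset of $\mathcal F$ on which $f_1(z_0)=t_0$, where $t_0=\psi_1(z_0)$. Let $(\hat\psi,\hat\eta)$ and $(\hat\psi^0,\hat\eta^0)$ be any measurable minimizers of $\phi$ over $\mathcal F$ and $\mathcal F_0$; the minima are attained by Helly's theorem. With $\hat\theta$ and $\hat\theta^0$ the fitted vectors, the likelihood ratio statistic is

$$2\log\lambda_n=2\{\phi(X,\hat\theta^0)-\phi(X,\hat\theta)\}.$$

A *direction* is a tuple $e=(v_1,\dots,v_d,w)$, with $v_k$ of bounded variation and $w\in\mathcal W$. It is *centered* if $\int v_k=0$ for $k\in\mathcal K$. We also write $e$ for the vector $\sum_kv_k(Z_k)+w$, and set

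$$\|e\|_*^2=n\sum_k\|v_k\|_2^2+|w|^2,\qquad N(e)=\sum_k|v_k(Z_k)|+|w|.$$

*Assumptions.* The model may change with $n$, but the $\psi_k$ and the constants $c,L,\varepsilon>0$ do not. Let $\Theta_n=\{\theta:|\theta|_\infty\le(d+1)M+1\}$.

(A.1) The truth lies in $\mathcal F$. Each $\psi_k$ is $C^2$, with $c\le\psi_k'\le L$ and $|\psi_k|\le M-c$, and $|\eta_0|_\infty\le M-c$. The rows of $\mathbf Z$ are independent, with densities between $c$ and $L$. Also $\dim\mathcal W\le n^{1/3-\varepsilon}$, and $|w|_\infty\le n^{-1/6-\varepsilon}|w|$ for $w\in\mathcal W$.

(A.2) For every $x$, $\phi(x,\cdot)$ is $C^3$ on $\Theta_n$, with
$$0\preceq\nabla^2\phi\preceq L\,\mathrm{Id},\qquad|\nabla^3\phi[a_1,a_2,a_3]|\le L|a_1|\,|a_2|\,|a_3|_\infty .$$

(A.3) $E[\exp\{\phi(X,\theta^*)-\phi(X,\theta^*+a)\}\mid\mathbf Z]=1$ for all $|a|_\infty\le1$.

(A.4) The pair $(X,\mathbf Z)$ has a density $e^{-U(x,z)}$ with respect to the product of a $\sigma$-finite measure and Lebesgue measure. The function $U$ is $C^2$ in $z\in[0,1]^{nd}$, and its derivatives in $z$ satisfy $E[(|\nabla U|_\infty+\|\nabla^2U\|)^8\mid\mathbf Z]\le(\log n)^L$.

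(A.5) W.h.p., $e^T\nabla^2\phi(X,\theta)e\ge c\|e\|_*^2$ for all $\theta\in\Theta_n$ and all centered directions whose functions are constant on each of $m=\lceil n^{3/4}\rceil$ equal bins.

Put $S=-\nabla\phi(X,\theta^*)$ and $H=\nabla^2\phi(X,\theta^*)$. By (A.2) and (A.3),

$$E[e^{\langle S,a\rangle}\mid\mathbf Z]\le e^{L|a|^2/2},\qquad|a|_\infty\le1.\tag{2.1}$$

Thus, given $\mathbf Z$, the variables $\langle S,a\rangle/|a|$ have uniformly exponential tails.

REMARK 1. If $e^{-\phi(\cdot,\theta)}$ is the density of $X$, then (A.3) is automatic. If, in addition, the log densities of the rows of $\mathbf Z$ are uniformly bounded in $C^2$, then $|\nabla U|_\infty+\|\nabla^2U\|\le C(1+|S|_\infty)$, and (A.4) follows from (2.1). Lemma 3.1 gives a simple criterion for (A.5).

For $a,b>0$ let $X_{a,b}(h)=a\mathbb W(h)+bh^2$, and let $g_{a,b}$ be the slope of its greatest convex minorant. To define $g^0_{a,b}$, take minorants on the two half-lines separately, and truncate the slope above at 0 on the left and below at 0 on the right. We use the following facts from [2, 5]. Both processes are step functions with locally finitely many jumps, and they agree outside a bounded interval. The process $g_{a,b}$ is almost surely continuous at 0, and $g_{1,1}(0)=_d2\mathbb Z$. Finally,

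$$(g_{a,b},g^0_{a,b})(h)=_d(a^2b)^{1/3}(g_{1,1},g^0_{1,1})((b/a)^{2/3}h).\tag{2.2}$$

By definition, $\mathbb D=\int\{g_{1,1}^2-(g^0_{1,1})^2\}$.

Let $h_i=n^{1/3}(Z_{i1}-z_0)$, and define the local information

$$I_n=\tfrac12n^{-2/3}\sum_iH_{ii}1\{|h_i|\le1\}.$$

Put $F_n(h)=n^{1/3}(\hat\psi_1(z_0+hn^{-1/3})-t_0)$, extended to $\mathbb R$ by constants. Define $F_n^0$ and $\Psi_n$ in the same way from $\hat\psi_1^0$ and $\psi_1$. Let $\mathcal L$ be the space of locally square integrable functions.

THEOREM 2.1. *Assume* (A.1)–(A.5). *Then $c'\le I_n\le C$ w.h.p. With $a_n=I_n^{-1/2}$ and $b=\psi_1'(z_0)/2$,*
$$(a_n^2b)^{-1/3}(F_n,F_n^0)((a_n/b)^{2/3}h)\to_d(g_{1,1},g^0_{1,1})(h)\quad\text{in }\mathcal L\times\mathcal L.$$
*Moreover,*
$$\Big(\frac{nI_n}{4\psi_1'(z_0)}\Big)^{1/3}\big(\hat\psi_1(z_0)-\psi_1(z_0)\big)\to_d\mathbb Z.$$

THEOREM 2.2. *Under* (A.1)–(A.5), *$2\log\lambda_n\to_d\mathbb D$.*

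*Characterizing the estimators.* The next three lemmas hold for both estimators. We write them for the unconstrained one, with

$$v_k=\hat\psi_k-\psi_k,\quad w=\hat\eta-\eta_0,\quad e=(v_1,\dots,v_d,w),\quad\Gamma=\nabla\phi(X,\hat\theta),\quad F=F_n.$$

The only property of the estimator that we use is

$$\langle\Gamma,\theta-\hat\theta\rangle\ge0\quad\text{for all }\theta\in\theta(\mathcal F),\tag{2.3}$$

with $\mathcal F_0$ in place of $\mathcal F$ in the constrained case.

We write $A\lesssim B$ if, for every $\alpha>0$, $A\le n^\alpha B$ w.h.p. When a bound concerns a family of functions or directions, it holds for all of them simultaneously.

LEMMA 2.1. *We have $\|e\|_*+N(e)\lesssim n^{1/6}$ and $0\le-\langle\Gamma,e\rangle\lesssim n^{1/3}$. W.h.p., $|v_k|\le n^{-1/5}$ on $[n^{-1/5},1-n^{-1/5}]$.*

The next lemma repairs small violations of the centering constraints.

LEMMA 2.2. *Let $f_k:[0,1]\to[-M,M]$ be random and nondecreasing, with $\|f_k-\psi_k\|_2\lesssim n^{-1/3}$ and $\mu:=\sum_{k\in\mathcal K}|\int f_k|\lesssim n^{-13/30}$. W.h.p. there is a vector $\zeta$ such that $\theta(f,\hat\eta)+\zeta$ lies in $\theta(\mathcal F)$, and in $\theta(\mathcal F_0)$ if $f_1(z_0)=t_0$, with*
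$$|\zeta|\lesssim n^{-7/30}+n^{1/2}\mu,\qquad|\langle\Gamma,\zeta\rangle|\lesssim n^{-1/15}+n^{2/3-\varepsilon/4}\mu .$$

Here and below we take $\varepsilon\le1/100$, without loss of generality.

For a function $\gamma$ on $\mathbb R$, let $\gamma_n$ be the vector $(n^{-1/3}\gamma(h_i))_i$. Define

$$\mathbb S_n(h)=n^{-1/3}\sum_iS_i(1\{h_i\le h\}-1\{h_i\le0\}),\qquad\nu_n=n^{-2/3}\sum_iH_{ii}\delta_{h_i}.$$

The following lemma is our form of the working hypothesis. No off-diagonal entry of $H$ appears in (2.4).

LEMMA 2.3. *Uniformly over $1\le R\le n^{1/6}$ and functions $\gamma$ vanishing outside $[-R,R]$,*
$$\langle\Gamma,\gamma_n\rangle=\int\gamma(F-\Psi_n)\,d\nu_n-\int\gamma\,d\mathbb S_n+o_p(1)RV(\gamma),\tag{2.4}$$
$$\int\gamma\,d\nu_n=I_n\int\gamma+o_p(1)RV(\gamma).\tag{2.5}$$
*For fixed $R$, $\gamma_n^TH\gamma_n=I_n\int\gamma^2+o_p(1)V(\gamma)^2$ uniformly in $\gamma$. W.h.p., $c'\le I_n\le C$.*

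LEMMA 2.4. (i) *Let $K_n(h_0)$ be the supremum of $|\int_Jd\mathbb S_n|/|J|$ over intervals $J\ni h_0$ with $|J|\ge1$. Then $\limsup_nP(K_n(h_0)>t)\le Ct^{-4}$, with $C$ independent of $h_0$.*

(ii) *Every subsequence has a further subsequence along which $(I_n,\mathbb S_n)\to_d(I,\sqrt I\,\mathbb W)$, uniformly on compact sets, with $\mathbb W$ independent of $I$.*

PROOF OF THEOREM 2.1. Call a random $\gamma$ *admissible* if it vanishes outside $[-n^{1/6},n^{1/6}]$, $V(\gamma)=O_p(1)$, $F+\gamma$ is nondecreasing and, in the constrained case, $\gamma(0)=0$. Replacing $F$ by $F+\gamma$ gives functions to which Lemma 2.2 applies, with $\mu\le n^{-2/3}|\int\gamma|$. By (2.3),

$$\langle\Gamma,\gamma_n\rangle\ge-o_p(1)\Big(1+\Big|\int\gamma\Big|\Big).\tag{2.6}$$

We first prove tightness. Fix $h_0$ and $A>2L$, and suppose that $F(h_0)>\Psi_n(h_0)+A+1$. For $0<u<1$ let

$$J_u=\{h\le h_0+1:F(h)>\Psi_n(h_0)+A+u\}.$$

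This interval contains $[h_0,h_0+1]$, and by Lemma 2.1 it lies in $[-n^{1/6},n^{1/6}]$ w.h.p. On it, $F-\Psi_n\ge A/2$. In particular $0\notin J_u$ in the constrained case. Hence $\gamma=-\int_0^11_{J_u}du$ is admissible. By (2.4) and (2.5), applied to each $1_{J_u}$,

$$-\langle\Gamma,\gamma_n\rangle\ge\{AI_n/2-K_n(h_0)-o_p(1)\}\int_0^1|J_u|\,du .$$

With (2.6), this forces $AI_n/2\le K_n(h_0)+o_p(1)$. Downward deviations are symmetric, so

$$\limsup_nP(|F(h_0)-\Psi_n(h_0)|>A+1)\le CA^{-4},$$

with $C$ independent of $h_0$. Since $\Psi_n(h)\to2bh$, it follows that $F=O_p(1)$ on compact sets, and that $h_u=\inf\{h:F(h)>u\}$ is $O_p(1)$ for every $u$.

Put $\mathbb X_n(h)=\mathbb S_n(h)/I_n+bh^2$. Lemma 2.3 now gives

$$\langle\Gamma,\gamma_n\rangle=I_n\Big(\int\gamma F\,dh-\int\gamma\,d\mathbb X_n\Big)+o_p(1),\tag{2.7}$$

uniformly over $\gamma$ whose support and variation obey fixed bounds.

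We next identify the limit. Fix $A$ and $R$, and work on the event that $|h_u|<R$ for $|u|\le A$. Let $B_u=[-R,R]$ in the unconstrained case. In the constrained case let $B_u=[0,R]$ for $u\ge0$ and $B_u=[-R,0]$ for $u<0$. Then $h_u\in B_u$.

Choose $h_u'\in B_u$, measurably in $u$, to minimize $\mathbb X_n(h)-uh$ to within $1/n$. Let $T_u=(h_u',\infty)$ for $u\ge0$ and $T_u=[h'_u,\infty)$ for $u<0$. Put $\gamma^u=1_{T_u}-1\{F>u\}$. Then $\int_{-A}^A\gamma^udu$ is admissible, and $\gamma^u(F-u)\le0$. The jumps of $\mathbb X_n$ on $[-R,R]$ are uniformly $o_p(1)$, so (2.6) and (2.7) give

$$\int_{-A}^A\Big\{\mathbb X_n(h_u)-uh_u-\inf_{h\in B_u}(\mathbb X_n(h)-uh)\Big\}\,du=o_p(1).\tag{2.8}$$

By Lemma 2.4 and Helly's theorem, $(I_n,\mathbb X_n,F_n,F_n^0)$ is asymptotically tight. Take a convergent subsequence and an almost sure representation. The limit of $\mathbb X_n$ is $X_{a,b}$, with $a=I^{-1/2}$. The monotone functions converge at continuity points of their limits, and their inverses converge at all but countably many $u$.

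The integrand in (2.8) is nonnegative. Letting $R$ and then $A$ increase, we find that for almost every $u$ the limiting inverse minimizes $X_{a,b}(h)-uh$ over $\mathbb R$, or over the appropriate half-line. This is the switching relation (see [13]) that determines $g_{a,b}$ and $g^0_{a,b}$. Both limit statements follow from (2.2), applied conditionally on $I$, and the continuity of $g_{a,b}$ at 0. □

PROOF OF THEOREM 2.2. Let $\Gamma$ and $\Gamma^0$ be the gradients at $\hat\theta$ and $\hat\theta^0$. Let $\pi_A$ denote truncation to $[-A,A]$, and put $\gamma=\pi_A(F_n^0)-\pi_A(F_n)$. Its support is $O_p(1)$ and its variation is bounded, so $|\gamma_n|=O_p(1)$.

Both $F_n+\gamma$ and $F_n^0-\gamma$ are nondecreasing. On the event $|F_n(0)|\le A$, the first vanishes at 0. On this event Lemma 2.2 gives

$$\hat\theta+\gamma_n+\zeta\in\theta(\mathcal F_0),\qquad\hat\theta^0-\gamma_n+\zeta^0\in\theta(\mathcal F).$$

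Since $\mu=O_p(n^{-2/3})$, the corrections $\zeta$ and $\zeta^0$ change $\phi$ by $o_p(1)$. On the segments from $\hat\theta$ to $\hat\theta+\gamma_n$ and from $\hat\theta^0$ to $\hat\theta^0-\gamma_n$, (A.2) gives

$$|\gamma_n^T(\nabla^2\phi(\theta)-H)\gamma_n|\le L|\gamma_n|_\infty|\gamma_n||\theta-\theta^*|\lesssim n^{-1/6}.$$

Comparing each estimator with its competitor, and using Lemma 2.3, we obtain

$$\langle\Gamma^0,\gamma_n\rangle-\tfrac12I_n\!\int\!\gamma^2-o_p(1)\le\log\lambda_n\le\langle\Gamma,\gamma_n\rangle+\tfrac12I_n\!\int\!\gamma^2+o_p(1).$$

Pass to a subsequence as before, and abbreviate $g=g_{a,b}$, $g^0=g^0_{a,b}$. With probability tending to 1 as $A\to\infty$, both functions lie in $(-A,A)$ at 0 and wherever they differ. On that event, by (2.7), both bounds converge to

$$I\Big\{\tfrac12\int((g^0)^2-g^2)-\int(g^0-g)\,dX_{a,b}\Big\}.$$

On each maximal interval where $g$ or $g^0$ equals a nonzero constant, the increment of $X_{a,b}$ is that constant times the length. Summing between two distant common jump points gives $\int(g^0-g)\,dX_{a,b}=\int((g^0)^2-g^2)$. Thus $2\log\lambda_n\to_dI\int(g^2-(g^0)^2)$. By (2.2), this has the law of $\mathbb D$ conditionally on $I$, whichever subsequence was chosen. □

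**3. Applications of the main results.** In this section we assume (A.1), and that the log densities of the rows of $\mathbf Z$ are uniformly bounded in $C^2$. Covariates within a row may be dependent. Let $\mathbf 1$ be the vector of ones.

LEMMA 3.1. *Suppose that w.h.p. $\nabla^2\phi\succeq Q$ on $\Theta_n$, where $Q\succeq0$ is nonrandom, $\|Q\|\le C$ and $\operatorname{tr}Q\ge c'n$. Suppose also that*
$$(w+t\mathbf 1)^TQ(w+t\mathbf 1)\ge c'(|w|^2+nt^2)$$
*for all $w\in\mathcal W$ and $t\in\mathbb R$, where only $t=0$ is needed if $1\in\mathcal K$. Then* (A.5) *holds.*

*Example* (a). Let $\phi=-\sum_il(X_i,\theta_i)$, with $l=\log p$ of class $C^3$ in the parameter. Suppose that $c\le-\ddot l\le L$ and $|l'''|\le L$ on the relevant parameter interval. This holds for logistic, Poisson and Gaussian regression with the canonical link.

Let $\mathcal W$ be spanned by $p\le n^{1/3-\varepsilon}$ bounded covariates. Suppose that their empirical second moment matrix, with a constant adjoined, has eigenvalues bounded away from 0 and $\infty$. Then $|w|_\infty\le C(p/n)^{1/2}|w|$, as (A.1) requires. Condition (A.2) is immediate, and Remark 1 and Lemma 3.1 apply with $Q=c\,\mathrm{Id}$. For these models this proves the conjecture of [2] on the monotone component, and extends it to additive models and growing $p$.

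*Example* (b). Suppose that $Y=\theta^*+\upsilon+\epsilon$, where $\epsilon\sim N(0,\Sigma)$ is independent of $\mathbf Z$ and $\Sigma\succeq c\,\mathrm{Id}$ is known. The nuisance vector $\upsilon$ is unrestricted in a nonrandom subspace $\mathcal V$ of dimension $p$. Take $\mathcal W=\{0\}$. Profiling out $\upsilon$ gives $\phi=\frac12(Y-\theta)^TQ(Y-\theta)$, where

$$a^TQa=\min_{\upsilon\in\mathcal V}(a-\upsilon)^T\Sigma^{-1}(a-\upsilon).$$

Up to a constant, this is the negative log density of the projection $X$ of $Y$ on $\mathcal V^\perp$. The third derivative vanishes. Both theorems therefore hold if $\operatorname{tr}Q\ge c'n$ and either $1\in\mathcal K$ or $\mathbf 1^TQ\mathbf 1\ge c'n$.

With $p=0$ and $1\in\mathcal K$, this covers random walk errors. It also covers every stationary Gaussian sequence with spectral density bounded below, since $Q_{ii}\ge1/\Sigma_{ii}$. Long memory is thus allowed.

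Now let $\Sigma=\sigma^2\mathrm{Id}$ with $\sigma$ unknown, and let $p/n\to\rho_0<1$. Assume that $1\in\mathcal K$ or $\operatorname{dist}(\mathbf 1,\mathcal V)^2\ge c'n$. Let $\mathrm{RSS}$ and $\mathrm{RSS}_0$ be the two residual sums of squares. Lemma 2.1 gives $\mathrm{RSS}/(n-p)\to_p\sigma^2$, and hence

$$(n-p)\frac{\mathrm{RSS}_0-\mathrm{RSS}}{\mathrm{RSS}}\to_d\mathbb D,\qquad n\log\frac{\mathrm{RSS}_0}{\mathrm{RSS}}\to_d\frac{\mathbb D}{1-\rho_0}.$$

The usual correction for degrees of freedom therefore gives the pivotal limit even when $p$ is proportional to $n$.

*Example* (c). Let $Y\sim N(\theta^*,P^{-1})$ be unobserved, and let the $X_i$ be conditionally independent Bernoulli variables with log odds $Y_i$. Suppose that the known precision matrix satisfies $c+\sum_{j\ne i}|P_{ij}|\le P_{ii}\le L$. Proper conditional autoregressions on graphs of bounded degree are of this type.

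Let $l$ be the Bernoulli log-likelihood and $\Delta=\operatorname{diag}(-\ddot l(x_i,Y_i))$. In this example, moments are taken under the law of $Y$ given $X=x$ at parameter $\theta$. With $\bar Y(\theta)=EY$,

$$\nabla\phi=P(\theta-\bar Y),\qquad\nabla^2\phi=P-P\operatorname{Cov}(Y)P\preceq P.$$

The Brascamp–Lieb inequality [8] gives $\operatorname{Cov}(Y)\preceq E(P+\Delta)^{-1}$. Hence $\nabla^2\phi\succeq E(P^{-1}+\Delta^{-1})^{-1}\succeq c'E\Delta$. The $Y_i$ have bounded variances. They also have bounded means, because $\bar Y=\theta+P^{-1}E\dot l$ and $P^{-1}$ is bounded in the maximum norm. Thus $\nabla^2\phi\succeq c'\mathrm{Id}$.

For the third derivative we use the standard Langevin representation

$$dY_t=\{-P(Y_t-\theta)+\dot l(x,Y_t)\}\,dt+\sqrt2\,dB_t,\qquad Y_0=0,$$

where $B$ is Brownian motion in $\mathbb R^n$ and $EY_t\to\bar Y(\theta)$. The derivatives of $Y_t$ with respect to $\theta$ in directions $a,b$ start at 0 and solve

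$$\dot Y^a=-(P+\Delta_t)Y^a+Pa,\qquad\dot Y^{ab}=-(P+\Delta_t)Y^{ab}+l'''Y^aY^b,$$

with coordinatewise products. By diagonal dominance, the homogeneous equation contracts at rate $c$ in both $|\cdot|$ and $|\cdot|_\infty$. So $|Y^a|\le C|a|$, $|Y^b|_\infty\le C|b|_\infty$ and $|Y^{ab}|\le C|a||b|_\infty$. The resulting bound on second differences passes to $\bar Y$, which proves (A.2). Remark 1 and Lemma 3.1 give the other conditions, with $\mathcal W$ as in (a).

*Example* (d). Let i.i.d. subjects have hazards $\lambda_0(t)e^{\theta_i^*}$, with $\lambda_0$ unknown, $\mathcal K=\{1,\dots,d\}$ and $\mathcal W=\{0\}$. Censoring is independent of the covariates and failure times, and follow-up ends at a fixed time. Suppose that an observed failure, and remaining at risk to the end, both have positive probability. Let

$$\phi=\sum_{\text{failures }i}\Big\{-\theta_i+\log\sum_{j\text{ at risk}}e^{\theta_j}\Big\}.$$

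Omit the terms whose risk set has fewer than $c'n$ members. For small $c'$, this changes nothing w.h.p.

The second and third derivatives of each term are central moments under probability weights of order $1/n$. They are bounded by $C|a|^2/n$ and $C|a_1||a_2||a_3|_\infty/n$, which gives (A.2). The partial likelihood ratio is a product of at most $n$ factors, each with conditional mean 1 given the past and the next failure time. This gives (A.3).

Apart from the design density, subject $i$ contributes $-\delta_i\theta_i^*+e^{\theta_i^*}\int_0^{T_i}\lambda_0$ to $U$, where $T_i$ is the observed time and $\delta_i$ the failure indicator. This gives (A.4).

Finally, condition on the set of subjects at risk at the end. The rows remain independent, with densities bounded above and below. W.h.p., this set and the set of failures both have size at least $c'n$. Then $a^T\nabla^2\phi\,a\ge c'\min_t\sum(a_i-t)^2$, the sum being over the subjects at risk at the end. Lemma 3.1, applied conditionally, gives (A.5).

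**4. Discussion.** For smooth concave log-likelihoods with random covariates, the limits $\mathbb Z$ and $\mathbb D$ require neither independence nor separation. The off-diagonal information affects neither limit, although it need not be small.

This generality has a cost. We assume global smoothness and strict monotonicity of the $\psi_k$, and uniformly bounded derivatives of $\phi$, whereas [2] needs only local and moment conditions. We also maximize over a bounded parameter set, although $M$ is otherwise arbitrary and does not affect the limits. Case 2 interval censoring does not satisfy our assumptions. Fixed designs, general unknown covariance parameters and inference on the linear coefficients are not treated.

## APPENDIX

*Preliminaries.* W.h.p., for each $k$, every interval $J$ contains at most $C(n|J|+\log n)$ of the $Z_{ik}$, and no two of them are within $n^{-3}$ of each other. Replacing $g$ by its averages on the bins of (A.5) then changes $g(Z_k)$, and $\sqrt n\,g$ in $L_2$, by at most $Cn^{1/8}V(g)$. Hence w.h.p., for all $g$, all centered $e$ and all $\theta\in\Theta_n$,

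$$|g(Z_k)|^2\le C\{n\|g\|_2^2+n^{1/4}V(g)^2\},\tag{5.1}$$
$$e^T\nabla^2\phi(\theta)e\ge c'\|e\|_*^2-Cn^{1/4}\sum_kV(v_k)^2.\tag{5.2}$$

Let $\ell=\lceil3\log_2n\rceil$, and call the dyadic intervals of length $2^{-\ell}$ *cells*. Given $k$, let $g^\circ$ be constant on each cell, equal to the value of $g$ at the design point in the cell, or at the midpoint if there is none. Then $V(g^\circ)\le V(g)$ and $\|g-g^\circ\|_1\le n^{-3}V(g)$.

Expand $g^\circ=\sum_Kc_K\chi_K$ in the constant 1 and the Haar functions with values $\pm1$. At the level with supports of length $2^{-j}$, we have $\sum|c_K|\le\min\{V(g),2^j\|g^\circ\|_1\}$. Also $|c_K|\le\|g\|_\infty$.

If $g$ vanishes outside $J$, we may multiply the expansion by $1_{J'}$, where $J'$ is the union of the cells meeting $J$. We have

$$\sum_Kc_K^2\le(\ell+1)V(g)\|g\|_\infty,\qquad\sum_K\|\chi_K1_{J'}\|_2^2=(\ell+1)|J'|.\tag{5.3}$$

By (2.1) and a union bound, $|\langle S,\chi_K(Z_k)\rangle|\lesssim(n2^{-j})^{1/2}+1$ simultaneously at all levels. Summing gives, for all $g$,

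$$|\langle S,g(Z_k)\rangle|\lesssim\{nV(g)\|g\|_1\}^{1/2}+V(g).\tag{5.4}$$

On a nonrandom space of directions of dimension $r$, second moments in an orthonormal basis give

$$|\langle S,e\rangle|\lesssim\sqrt r\,\|e\|_*.\tag{5.5}$$

PROOF OF LEMMA 2.1. Write $\Gamma=-S+\bar He$, with $\bar H$ an average of Hessians. By (2.3), $\langle\Gamma,e\rangle\le0$. So both $e^T\bar He$ and $-\langle\Gamma,e\rangle$ lie between 0 and

$$\langle S,e\rangle\lesssim n^{1/4}\|e\|_*^{1/2}+n^{1/6}\|e\|_*+1.$$

The first two claims follow from (5.2) and (5.1).

Let $\tilde\psi_k$ be $\hat\psi_k$ truncated to $[\psi_k(0),\psi_k(1)]$. Put $\tilde v_k=\tilde\psi_k-\psi_k$ and $s_k=\hat\psi_k-\tilde\psi_k$. Then $v_k=\tilde v_k+s_k$ and $\tilde v_ks_k\ge0$.

If $\tilde v_k(z)=t>0$, then $z+t/L\le1$ and $\tilde v_k\ge t/2$ on $[z,z+t/(2L)]$. Hence $t^3\le8L\|v_k\|_2^2$. Negative values are symmetric, so $\|\tilde v_k\|_\infty\lesssim n^{-2/9}$; a similar step is used in [15]. If $s_k(z)\ne0$, then $c\min(z,1-z)\le|\tilde v_k(z)|$. Thus w.h.p.

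$$\|\tilde v_k\|_\infty\le n^{-1/5},\qquad s_k=0\text{ on }[n^{-1/5},1-n^{-1/5}].\tag{5.6}$$

This proves the last claim. □

*Integration by parts.* Put $\Lambda=1+|S|_\infty+|\nabla U|_\infty+\|\nabla^2U\|$. By (2.1) and (A.4), $E[\Lambda^8\mid\mathbf Z]\le(\log n)^C$.

Fix $k$ and $B\subset\{1,\dots,n\}$. Write $\partial_i$ for differentiation in $Z_{ik}$ with $X$ held fixed. Let $y(X,\mathbf Z)\in\mathbb R^n$ be $C^1$ in $(Z_{ik})_{i\in B}$, and put $[y]=|y|+\|(\partial_jy_i)_{i,j\in B}\|_F$. For bounded $g$, let $G(z)=\int_0^z(g-\int g)$ and

$$\delta_B(g,y)=\sum_{i\in B}G'(Z_{ik})y_i+\sum_{i\in B}G(Z_{ik})(\partial_iy_i-y_i\partial_iU).\tag{5.7}$$

The second sum is at most $\Lambda[y]\,|G(Z_k)|$ in absolute value.

LEMMA 5.1. $E\,\delta_B(g,y)^2\le C\|g\|_2^2\,E(\Lambda[y]^2)$.

PROOF. We use the classical identity for the second moment of a divergence, whose Gaussian case is the second-order Stein formula [6]. Fix $x$ and the other covariates. By approximation we may take $g$ and $y$ smooth. Put $\xi_i=G(z_i)y_i$ and $\delta_i=e^U\partial_i(e^{-U}\xi_i)$, so that $\delta_B=\sum\delta_i$. Then

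$$\partial_i\delta_j=e^U\partial_j(e^{-U}\partial_i\xi_j)-\xi_j\partial_{ij}U.$$

Two integrations by parts give

$$\int\delta_i\delta_je^{-U}=-\int\xi_i\,\partial_i\delta_j\,e^{-U}=\int(\partial_j\xi_i\,\partial_i\xi_j+\xi_i\xi_j\partial_{ij}U)e^{-U}.$$

There are no boundary terms, because $\xi_j$, and $\partial_i\xi_j$ for $i\ne j$, vanish when $z_j\in\{0,1\}$. Since $\|G\|_\infty\le\|g\|_2$, summing over $i,j$ gives

$$E\delta_B^2\le C\|g\|_2^2E(\Lambda[y]^2)+2E\sum_{i\in B}G'(Z_{ik})^2y_i^2.$$

For the last term, use

$$\sup_{z_i}y_i^2e^{-U}\le\int_0^1(y_i^2+2|y_i\partial_iy_i|+y_i^2|\partial_iU|)e^{-U}dz_i.\qquad\square$$

For a vector $\sigma$ of independent random signs, (A.2) gives

$$\|\nabla^3\phi[a,\cdot,\cdot]\|_F^2=E_\sigma|\nabla^3\phi[a,\cdot,\sigma]|^2\le L^2|a|^2.$$

Hence $[Ha]\le C|a|$ when $a$ is held constant, and $[(H_{ii})_i]\le C\sqrt n$.

Let $D=\operatorname{diag}(H)$, and put $r_k(e)=He-Dv_k(Z_k)$ for any direction $e$. Say that a set of directions has *size* $\rho$ if there are nonrandom directions $e_j$, with $\sum_j\|e_j\|_*^2\lesssim\rho^2$, such that w.h.p. every member agrees with some $\sum_jb_je_j$ with $\sum_jb_j^2\lesssim1$. Agreement is componentwise, at the design points.

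LEMMA 5.2. *Let $J$ be a nonrandom union of at most two intervals, with $|J|\ge n^{-1/3}$. Let $\kappa\le C/|J|$ be a nonrandom probability density. For $g$ vanishing outside $J$, put $\check g=g-\kappa\int g$ and $G(z)=\int_0^z\check g$. Uniformly over such $g$, and over $e$ in a set of size $\rho$,*
$$|\langle\check g(Z_k),r_k(e)\rangle|\lesssim|G(Z_k)|N(e)+V(g)|J|^{1/2}\rho,\tag{5.8}$$
$$\Big|\sum_i\check g(Z_{ik})H_{ii}\Big|\lesssim\sqrt n\,\{|G(Z_k)|+V(g)|J|^{1/2}\}.\tag{5.9}$$
*These bounds hold simultaneously for any $O(\log n)$ choices of $J$.*

PROOF. By the Cauchy–Schwarz and Markov inequalities, $N(e)\lesssim\rho$. Replacing $g$ by $g^\circ$ therefore costs $\lesssim n^{-2}V(g)\rho$ in (5.8), so we may take $g=g^\circ$.

We decouple in the usual way [20, Section 6.1]. Let $B$ be a uniformly random subset of $\{1,\dots,n\}$, and put $e^B=e-v_k(Z_k)+2\cdot1_{B^c}v_k(Z_k)$. Then

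$$\langle\check g(Z_k),r_k(e)\rangle=2E_B\sum_{i\in B}\check g(Z_{ik})(He^B)_i .$$

Define the bilinear form $\mathcal D(g,e)=2E_B\,\delta_B(g,He^B)$, with $e^B$ held constant in the differentiation. By (5.7), the last display differs from $\mathcal D(\check g,e)$ by at most $C\Lambda|G(Z_k)|N(e)$.

For a nonrandom direction $e$, the vector $e^B$ does not involve $(Z_{ik})_{i\in B}$. So for nonrandom $g$ and $e$, Lemma 5.1 gives

$$E\mathcal D(g,e)^2\le(\log n)^C\|g\|_2^2\|e\|_*^2.$$

For general $g$ and $e$, (5.3) and Markov's inequality now yield

$$\mathcal D(g,e)^2\le\sum_Kc_K^2\sum_jb_j^2\sum_{K,j}\mathcal D(\chi_K1_{J'},e_j)^2\lesssim V(g)^2|J|\rho^2.$$

Similarly, $|\mathcal D(\kappa,e)\int g|\lesssim\|\kappa\|_2\,\rho\,V(g)|J|$. This proves (5.8). The proof of (5.9) is the same, with $y_i=H_{ii}$ and without decoupling. The exceptional probabilities from Markov's inequality are polynomially small, which gives the last assertion. □

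*The smooth part of the error.* From now on $e$ is again the estimation error. Partition $[0,1]$ into $q\asymp n^\varepsilon$ intervals $J_j$ with lengths of order $1/q$, one of which has $z_0$ as an endpoint. Let $\tau_j$ be the trapezoid that vanishes outside the interior of $J_j$, has ramps of length $|J_j|/q$, and has average 1 on $J_j$.

Call a direction $\beta$ *smooth* if its functions $\beta_k$ lie in the span of the $\tau_j$. Smooth directions form a space of dimension at most $2n^{1/3-\varepsilon}$. Those with $\|\beta\|_*\le n^{1/6}$ form a set of size $n^{1/3-\varepsilon/2}$, and they satisfy

$$V(\beta_k)\le Cqn^{-1/3},\quad\|\beta_k'\|_\infty\le Cq^{5/2}n^{-1/3},\quad|\beta|_\infty\le Cn^{-\varepsilon},\quad N(\beta)\lesssim n^{1/6}.\tag{5.10}$$

LEMMA 5.3. *We have $|w|\lesssim n^{1/6-\varepsilon/4}$ and, for all smooth $\beta$,*
$$|\langle\beta,He\rangle|+|\langle\beta_1(Z_1),Dv_1(Z_1)\rangle|\lesssim n^{1/6-\varepsilon/4}\|\beta\|_*.$$

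PROOF. Let $\bar v_k$ be the combination of the $\tau_j$ with the same integral as $v_k$ on every $J_j$. Put $u_k=v_k-\bar v_k$ and $\bar e=(\bar v_1,\dots,\bar v_d,w)$. Then $\bar e$ is centered, $\|\bar e\|_*\lesssim n^{1/6}$, $\|u_k\|_2\lesssim n^{-1/3}$ and $V(u_k)\lesssim1$. We claim that

$$|\langle u_k(Z_k),r_k(\beta)\rangle|+|\langle u_k(Z_k),D\beta_k(Z_k)\rangle|\lesssim n^{1/6-\varepsilon/2}\|\beta\|_*.\tag{5.11}$$

Take $\|\beta\|_*=n^{1/6}$, and use Lemma 5.2 with $J=[0,1]$ and $\kappa=1$.

For the first term take $g=u_k$. Its primitive vanishes at all partition points, so $\|G\|_2\le C\|u_k\|_2/q$, and $V(G)\le2\|u_k\|_1$. By (5.1) and (5.8), the term is $\lesssim n^{1/3}/q+n^{1/3-\varepsilon/2}$.

For the second term take $g=u_k\beta_k$. Since $\int_{J_j}u_k=0$ and $\int_{J_j}(\tau_j-1)^2\le C|J_j|/q$,

$$\sum_j\Big|\int_{J_j}g\Big|\le Cq^{-1/2}\|u_k\|_2\|\beta_k\|_2 .$$

An integral of $g$ over part of $J_j$ is at most $\|u_k1_{J_j}\|_2\|\beta_k\|_2$. It follows that $|\int g|+\|G\|_2\lesssim q^{-1/2}n^{-2/3}$. Also $V(G)\lesssim n^{-2/3}$ and $V(g)\lesssim qn^{-1/3}$. By (5.1) and (5.9), the term is $\lesssim q^{-1/2}n^{1/3}+qn^{1/6}$. This proves (5.11).

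By (5.10), (A.1) and $\bar v_1(z_0)=0$, the points $\theta^*\pm n^{\varepsilon/2}\bar e$ lie in $\theta(\mathcal F_0)$ w.h.p. So (2.3) and Lemma 2.1 give

$$|\langle\Gamma,\bar e\rangle|\le-n^{-\varepsilon/2}\langle\Gamma,e\rangle\lesssim n^{1/3-\varepsilon/2}.$$

By (5.5), $\langle S,\bar e\rangle$ obeys the same bound. Taylor's formula reads

$$\langle\Gamma+S-He,a\rangle=\int_0^1(1-t)\nabla^3\phi(\theta^*+te)[a,e,e]\,dt.\tag{5.12}$$

For $a=\bar e$, the right side is at most $L|\bar e|_\infty|e|^2\lesssim n^{1/3-\varepsilon}$ in absolute value. Thus $|\langle\bar e,He\rangle|\lesssim n^{1/3-\varepsilon/2}$.

Since $e=\bar e+\sum_ku_k(Z_k)$, (5.11) gives the same bound for $\bar e^TH\bar e$. By (5.2) and (5.1), $N(\bar e)\lesssim n^{1/6-\varepsilon/4}$. The lemma follows from this and (5.11). □

PROOF OF LEMMA 2.2. Let $\tau=\sum_j\tau_j$. It is bounded, has integral 1, vanishes at $z_0$, and has Lipschitz constant at most $Cq^2$. Put $t=n^{-2/5}$, and for $k\in\mathcal K$ replace $f_k$ by

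$$(1-t)f_k+t\Big\{\psi_k-\frac{1-t}{t}\,\tau\int f_k\Big\}.$$

This has integral 0. Since $q^2\mu/t\to_p0$, the function in braces is increasing and bounded by $M$ w.h.p. A value $f_1(z_0)=t_0$ is preserved. Let $\zeta$ be the resulting change in $\theta$. The bound on $|\zeta|$ follows from (5.1).

By (5.4) and $|\Gamma+S|\le L|e|$, we have $|\langle\Gamma,(f_k-\psi_k)(Z_k)\rangle|\lesssim n^{1/3}$. By (5.5), (5.12) and Lemma 5.3, $|\langle\Gamma,\tau(Z_k)\rangle|\lesssim n^{2/3-\varepsilon/4}$. These give the bound on $\langle\Gamma,\zeta\rangle$. □

In a nonseparated model, the spikes of the MLE at the boundary could influence the fit at $z_0$. The next lemma controls them.

LEMMA 5.4. *The vector $s=\sum_ks_k(Z_k)$ satisfies $|s|\lesssim n^{1/6-\varepsilon/2}$. Both $e$ and $\tilde e=(\tilde v_1,\dots,\tilde v_d,w)$ have size $n^{2/5}$.*

PROOF. For the size, use (5.3) and (5.6). Expand $\tilde v_k$ in the functions $n^{-1/10}\chi_K$. Expand $s_k$ in the $\chi_K1_{J'}$, where $J$ consists of the two boundary intervals. Expand $w$ in an orthonormal basis multiplied by $n^{1/6}$.

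By (5.6), $\|s_k\|_1\lesssim n^{-13/30}$. Lemma 2.2, applied to the $\tilde\psi_k$, and (2.3) give $\langle\Gamma,s\rangle\le\langle\Gamma,\zeta\rangle\lesssim n^{7/30}$. By (5.4), $|\langle S,s\rangle|\lesssim n^{17/60}$.

Write $\Gamma=\nabla\phi(\theta^*+\tilde e)+\bar Hs$, with $\bar H$ an average of Hessians. Expanding the first term as in (5.12) gives

$$s^T\bar Hs\le\langle\Gamma,s\rangle+\langle S,s\rangle-\langle s,H\tilde e\rangle+L|s||\tilde e||\tilde e|_\infty .$$

The last term is $\lesssim n^{1/3-\varepsilon}$. Because $s_k\tilde v_k\ge0$, (5.8) with $\kappa=1$ gives

$$-\langle s_k(Z_k),H\tilde e\rangle\le-\langle s_k(Z_k),r_k(\tilde e)\rangle\lesssim n^{2/3}\|s_k\|_1+n^{-1/10}n^{2/5}\lesssim n^{3/10}.$$

Hence $s^T\bar Hs\lesssim n^{1/3-\varepsilon}$. Now apply (5.2) and (5.1) to the functions $s_k-\int s_k$, noting that $n(\int s_k)^2\lesssim n^{2/15}$. □

PROOF OF LEMMA 2.3. Put $\omega=n^{-\varepsilon/4}$. Let $\kappa$ be the density proportional to the sum of those $\tau_j$ with $J_j\subset[z_0-\omega,z_0+\omega]$. Then $\kappa\le C/\omega$, and Lemma 5.3 gives

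$$|\langle\kappa(Z_1),r_1(e)\rangle|\lesssim n^{2/3-\varepsilon/8}.$$

It suffices to consider $R$ a power of 2 and $V(\gamma)\le1$. Put $g(z)=\gamma(n^{1/3}(z-z_0))$ and $J=[z_0-Rn^{-1/3},z_0+Rn^{-1/3}]$. The function $G$ of Lemma 5.2 is bounded by $2|J|$ and vanishes outside $[z_0-\omega,z_0+\omega]$. So $|G(Z_1)|\lesssim|J|\sqrt{n\omega}$, and (5.8) gives

$$|\langle g(Z_1),r_1(e)\rangle|\lesssim|J|n^{2/3-\varepsilon/8}+|J|^{1/2}n^{2/5}\lesssim|J|n^{2/3-\varepsilon/8}.$$

In (5.12) take $a=g(Z_1)$, and split the last argument into $\sum_k\tilde v_k(Z_k)$ and $s+w$. By (A.2) and Lemmas 5.3 and 5.4, the remainder is at most

$$C|g(Z_1)||e|n^{-1/5}+C|e||s+w|\lesssim|J|n^{2/3-\varepsilon/8}.$$

Multiplying by $n^{-1/3}$ proves (2.4).

By (5.9), (2.5) holds with $n^{-1}\sum_i\kappa(Z_{i1})H_{ii}$ in place of $I_n$. Taking $\gamma=1_{[-1,1]}$ shows that these two quantities differ by $o_p(1)$.

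For fixed $R$, the directions $e_g=(g,0,\dots,0)$ have size $n^{1/3}$. So (5.8) with $\kappa=1$ gives $|\langle g(Z_1),r_1(e_g)\rangle|\lesssim n^{1/2}$. Multiplying by $n^{-2/3}$ and applying (2.5) to $\gamma^2$ proves the formula for $\gamma_n^TH\gamma_n$.

The upper bound on $I_n$ follows from $H_{ii}\le L$. For the lower bound, apply the formula just proved and (A.5) to a $\gamma$ equal to $+1$ and $-1$ on adjacent unions of bins, of equal rescaled length tending to 1. □

PROOF OF LEMMA 2.4. By (2.1), a sum of $r$ of the $S_i$ has conditional fourth moment at most $Cr^2$. Such increment bounds imply that the maximal partial sum of $r$ terms exceeds $t$ with probability at most $Cr^2/t^4$ [7, Theorem 10.2]. Thus, on the design event of the preliminaries,

$$P(\operatorname{osc}_J\mathbb S_n>t\mid\mathbf Z)\le C(|J|+n^{-2/3}\log n)^2/t^4.$$

Summing over the intervals $[h_0-2^j,h_0+2^j]$ proves (i). Summing over short intervals shows that $\mathbb S_n$ is asymptotically tight, with continuous limits.

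We identify the limits by integration by parts, as in the Malliavin–Stein method [17]. Take $k=1$, $B=\{1,\dots,n\}$ and $\kappa$ as in the last proof, so that $\|\kappa'\|_\infty\le Cn^{3\varepsilon}$. Consider the fields

$$y_i^{(1)}=H_{ii},\qquad y_i^{(2)}=S_i^2,\qquad y_i^{(3)}=\partial_iS_i-S_i\partial_iU.$$

Since $\partial_jS_i=-H_{ij}\psi_1'(Z_{j1})$, each satisfies $[y]\le C\sqrt n\Lambda^2$. Put $\bar y=n^{-1}\langle\kappa(Z_1),y\rangle$.

For fixed bounded $\gamma$ with compact support, apply (5.7) and Lemma 5.1 to $g=\gamma(n^{1/3}(\cdot-z_0))-n^{-1/3}\kappa\int\gamma$. Here $\|g\|_2\le Cn^{-1/6}$ and $E|G(Z_1)|^2\le Cn^{1/3}\omega$. Therefore

$$E\Big|n^{-2/3}\sum_i\gamma(h_i)y_i-\bar y\int\gamma\Big|\le(\log n)^C(n^{-1/3}+\omega^{1/2})\to0.\tag{5.13}$$

In particular, $\bar y^{(1)}-I_n\to_p0$. By (2.1), $\sigma_n^2:=\bar y^{(2)}$ is bounded in $L_2$. Also $n\bar y^{(3)}=\delta_B(\kappa',S)-\langle\kappa'(Z_1),S\rangle$, so

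$$E|\bar y^{(3)}|\le(\log n)^Cn^{3\varepsilon-1/2}\to0.$$

Pass to a subsequence along which $(I_n,\sigma_n^2,\mathbb S_n)\to_d(I,\sigma^2,\mathbb S)$. Fix $\gamma\in C_c^\infty(\mathbb R)$, and put $T_n=\int\gamma'\,d\mathbb S_n$ and $\xi_i=n^{-2/3}\gamma(h_i)S_i$. Then $E|\xi|^2\le Cn^{-2/3}$. By (5.13), with errors tending to 0 in $L_1$,

$$\operatorname{div}\xi-\langle\xi,\nabla U\rangle=T_n+n^{-2/3}\sum_i\gamma(h_i)y_i^{(3)}=T_n+o(1),$$

$$\langle\xi,\nabla T_n\rangle=n^{-2/3}\sum_i(\gamma\gamma'')(h_i)S_i^2+O(|\xi||(\gamma')_n|)=-\sigma_n^2\int(\gamma')^2+o(1).$$

Moreover $|\nabla\bar y|\le Cn^{3\varepsilon}\Lambda^2$, so $\langle\xi,\nabla\bar y\rangle\to0$ in $L_1$.

Let $\Phi=e^{\mathrm itT_n}\vartheta(\bar y^{(1)},\sigma_n^2)$ with $\vartheta\in C_c^\infty(\mathbb R^2)$. Integration by parts gives

$$E[(\operatorname{div}\xi-\langle\xi,\nabla U\rangle)\Phi]=-E\langle\xi,\nabla\Phi\rangle.$$

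In the limit, $T=\int\gamma'\,d\mathbb S$ therefore satisfies

$$E[Te^{\mathrm itT}\mid I,\sigma^2]=\mathrm it\sigma^2\|\gamma'\|_2^2\,E[e^{\mathrm itT}\mid I,\sigma^2].$$

So $T$ is conditionally $N(0,\sigma^2\|\gamma'\|_2^2)$. The functions $\gamma'$ are dense in $L_2(\mathbb R)$. By (2.1) and Fatou's lemma, $E(\int f\,d\mathbb S)^2\le C\|f\|_2^2$ for compactly supported $f$ of bounded variation. Hence, given $(I,\sigma^2)$, $\mathbb S$ is Brownian motion with variance $\sigma^2$.

It remains to show that $\sigma^2=I$. By (A.2) and Lemma 2.3,

$$\phi(\theta^*)-\phi(\theta^*+\gamma_n)=\int\gamma\,d\mathbb S_n-\tfrac12I_n\int\gamma^2+o_p(1).$$

By convexity the left side is at most $\langle S,\gamma_n\rangle$. By (2.1), its exponential is bounded in $L_2$ on the $\mathbf Z$-measurable event $\{|\gamma_n|\le C\}$, which holds w.h.p. Passing to the limit in (A.3) gives

$$E\exp\{\tfrac12(\sigma^2-I)\|\gamma\|_2^2\}=1.$$

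Taking $\|\gamma\|_2^2=2$ and $4$ shows that $e^{\sigma^2-I}$ has mean 1 and variance 0. □

PROOF OF LEMMA 3.1. Fix a nonrandom centered direction $e$. Put $t=\int v_1$ and $r^2=\sum_k\|v_k-\int v_k\|_2^2$. By independence of the rows,

$$E\,e^TQe=\sum_iQ_{ii}\operatorname{Var}(e_i)+(Ee)^TQ(Ee).$$

The first term is at least $c'nr^2$, and $|Ee-w-t\mathbf 1|\le C\sqrt n\,r$. Hence $E\,e^TQe\ge c'\|e\|_*^2$.

Write the step directions of (A.5) as $e=\Xi u$, in coordinates with $|u|=\|e\|_*$. It suffices to show that $\|\Xi^TQ\Xi-E\,\Xi^TQ\Xi\|\to_p0$. The matrix $\Xi$ has at most $Cm$ columns, and $\|E\Xi\|\le C$. The rows $b_i$ of $\tilde\Xi=\Xi-E\Xi$ are independent, with $|b_i|^2\le Cm/n$ and $Eb_ib_i^T\preceq(C/n)\mathrm{Id}$.

We use the matrix Bernstein inequality [19, Theorem 6.1.1]. For independent centered matrices $A_i$ with dimensions at most $n$ and $\|A_i\|\le K$, it gives

$$E\Big\|\sum A_i\Big\|\le C(\sqrt v+K)\log n,\qquad v=\Big\|\sum EA_iA_i^T\Big\|\vee\Big\|\sum EA_i^TA_i\Big\|.$$

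Put $\epsilon_n=C(m/n)^{1/2}\log n\to0$. The inequality yields $E\|\sum_iQ_{ii}(b_ib_i^T-Eb_ib_i^T)\|\le\epsilon_n$ and $E\|\tilde\Xi\|^2\le C$. It also yields $E\|\tilde\Xi^TY\|\le\epsilon_n\|Y\|$ for nonrandom $Y$ with at most $Cm$ columns.

The choice $Y=Q\,E\Xi$ handles the cross terms. The remaining off-diagonal term is $4E_B\,\tilde\Xi_B^TQ_{B,B^c}\tilde\Xi_{B^c}$, with $B$ a uniformly random subset. The same bound handles it, conditionally on the rows outside $B$. □
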